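\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\EE}{\mathcal E}
\newcommand{\Gw}{\Omega}
\newcommand{\bdw}{\partial\Omega}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\note}[1]{\medskip\noindent\textit{#1.}\hspace{2mm}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\hspace{2mm}}

\begin{document}

\title[Green kernels up to the Hardy constant]{Green and Martin kernels of Schr\"odinger operators with singular potential, up to the Hardy constant}
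\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L^V=\Delta+V$ in a bounded Lipschitz domain $\Gw\subset\R^N$, with $|V|\le\bar a\dist(\cdot,\bdw)^{-2}$. The main example is $V=\gamma\dist(\cdot,F)^{-2}$, $F\subset\bdw$ closed. Marcus obtained sharp estimates of the Green kernel for $\gamma$ below the Hardy constant. We determine in which dimensions such estimates extend, for every $F$, to every $\gamma$ for which the kernel exists. In Lipschitz domains this happens only for $N=2$, and in smooth domains only for $N=2,3$. In these cases the constants are independent of $F$ and of $\gamma\ge0$. The proofs rest on a capacity condition which, for general $V$ and $N$, is necessary and sufficient for the boundary Harnack principle.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded domain $\Gw\subset\R^N$, $N\ge2$, and write $\delta(x)=\dist(x,\bdw)$. We suppose that $\Gw$ is Lipschitz or, more generally, uniform (see Section 2), and scale it to have diameter $1$. This paper concerns the operator
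$$L^V:=\Delta+V,$$
where $V$ is measurable and
\begin{gather}
|V|\le\bar a\,\delta^{-2}\quad\text{in }\Gw,\label{V1}\\
L^V\text{ has a positive minimal Green function $G$ in }\Gw.\label{V2}
\end{gather}
By \eqref{V2}, the form $Q(u)=\int(|\nabla u|^2-Vu^2)\,dx$ is nonnegative on $C_c^\infty(\Gw)$.

Suppose that $\Gw$ is Lipschitz and $V=\gamma W$. The values of $\gamma$ for which $Q\ge0$ form a closed interval with end points $\gamma_-<0<\gamma_+$, possibly infinite. Condition \eqref{V2} holds inside the interval, and may or may not hold at an end point. The \emph{model potential} is
$$V=\gamma\delta_F^{-2},\qquad\delta_F=\dist(\cdot,F),\quad\emptyset\ne F\subset\bdw\text{ closed}.$$
For it $\gamma_-=-\infty$, and $\gamma_+$ is the Hardy constant $c_H(F)$.

\note{Notation} We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if $f\lesssim g\lesssim f$. Put $\Gw(x,r)=\Gw\cap B(x,r)$. There is $\kappa=\kappa(\Gw)\le1/10$ such that for $x\in\overline\Gw$ and $0<r\le1$ one can choose, measurably in $r$, a point $x_r\in\Gw$ with
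\begin{equation}\label{xr}
|x_r-x|=r/4,\qquad\delta(x_r)\ge\kappa r.
\end{equation}
Let $x_0$ be a maximum point of $\delta$, let $B_0=B(x_0,\kappa/2)$, and define
$$\vf(x)=\int_{B_0}G(x,y)\,dy,\qquad
\Gamma(x,r)=\frac1{\vf(x_0)}+\int_r^1\frac{dt}{t^{N-1}\vf(x_t)^2}.$$
Another choice of the points $x_t$ changes $\Gamma$ by a bounded factor.
\medskip

For Lipschitz domains, $N\ge3$ and $\gamma_-<\gamma<\gamma_+$, Marcus \cite{M} proved that
\begin{equation}\label{Marcus}
G(x,y)\sim r^{2-N}\,\frac{\vf(x)\vf(y)}{\vf(x_r)^2},\qquad r=|x-y|.
\end{equation}
(He uses the first eigenfunction, which is comparable to $\vf$ in this range.) The case $V=0$ is due to Bogdan \cite{Bog}. The proof in \cite{M} relies on Ancona's boundary Harnack principle \cite{An}. That principle requires weak coercivity, which is lost at $\gamma_\pm$.

Estimates at the end point have been obtained in special geometries, where $\vf$ is known explicitly. For smooth domains and $F=\bdw$ see Filippas, Moschini and Tertikas \cite{FMT} and Gkikas and V\'eron \cite{GV}; for interior submanifolds see \cite{GN}, and for cones \cite{DPP}. The closest result to ours is that of Barbatis, Gkikas and Tertikas \cite{BGT}. It covers the end point when $\Gw$ is $C^2$ and $F$ is a point or a compact $C^2$ submanifold of $\bdw$. When $F$ is a point a logarithmic term appears, so \eqref{Marcus} has to be modified. The following form allows for this term, and also for $N=2$:
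\begin{equation}\label{G}
G(x,y)\sim\vf(x)\,\vf(y)\,\Gamma(x,|x-y|),\qquad x,y\in\Gw,\ x\ne y.
\end{equation}
Under the hypotheses of \cite{M} it reduces to \eqref{Marcus}; see Section 4.

We ask whether \eqref{G} holds whenever $G$ exists, with no assumption on $F$. There is some reason to expect this: for symmetric random walks on hyperbolic groups, Ancona's inequalities remain true at the spectral radius \cite{Gou}. The answer turns out to depend on the dimension.

\begin{definition}
The \emph{boundary Harnack principle} (BHP) holds if there are $C,M\ge1$ and $r_0>0$ such that
$$\sup_{\Gw(\xi,r)}u/\vf\le C\inf_{\Gw(\xi,r)}u/\vf$$
whenever $\xi\in\bdw$, $r\le r_0$, and $u\ge0$ is $L^V$ harmonic in $\Gw(\xi,Mr)$ with $u/\vf$ bounded.
\end{definition}

\begin{theorem}\label{pos}
Assume \eqref{V1} and \eqref{V2}. Then \eqref{G} and BHP hold in each of the following cases.
\begin{itemize}
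\item[(i)] $N=2$, $\Gw$ is Lipschitz and $V\ge0$. The constants depend only on $\Gw$ and $\bar a$.
\item[(ii)] $N=3$, $\Gw$ is $C^2$ and $V=\gamma\delta_F^{-2}$, with $F\subset\bdw$ an arbitrary nonempty closed set and $0\le\gamma\le c_H(F)$. The constants depend only on $\Gw$.
\item[(iii)] $N\ge2$, $\Gw$ is uniform, and there are $s\in(0,2]$ and $C,r_0>0$ such that, for $\xi\in\bdw$ and $r\le r_0$,
\begin{equation}\label{H}
\int u^2\delta^{-s}\,dx\le C\,r^{2-s}Q(u)\qquad\forall u\in C_c^\infty(\Gw(\xi,r)).
\end{equation}
\end{itemize}
\end{theorem}

\note{Remark} Case (iii) with $s=2$ contains the range $\gamma_-<\gamma<\gamma_+$ in Lipschitz domains. With $s=1$ it contains all potentials $V\le\frac14\delta^{-2}$ satisfying \eqref{V1} in arbitrary bounded convex domains. Both facts are checked in Section 5.
\medskip

The hypotheses on the dimension, the domain and the potential in (i) and (ii) cannot be dropped.

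\begin{theorem}\label{neg}
In each of the following settings there is an example which satisfies \eqref{V1} and \eqref{V2} and for which both \eqref{G} and BHP fail:
\begin{itemize}
\item[(a)] any $N\ge4$, $\Gw$ smooth and convex, $V=c_H(F)\delta_F^{-2}$;
\item[(b)] $N=3$, $\Gw$ a cube, $V=c_H(F)\delta_F^{-2}$;
\item[(c)] $N=3$, $\Gw$ a ball, $V\ge0$;
\item[(d)] $N=2$, $\Gw$ a disc.
\end{itemize}
In \textup{(a)} and \textup{(b)}, $F$ consists of a point and countably many parallel segments, and \eqref{Marcus} fails as well.
\end{theorem}

Thus the assertion that \eqref{G} holds for every model potential having a Green function is true in the class of Lipschitz domains exactly when $N=2$, and in the class of $C^2$ domains exactly when $N\le3$.

Theorem \ref{pos} is deduced from a general criterion.

\begin{theorem}\label{crit}
Let $\Gw$ be uniform and assume \eqref{V1} and \eqref{V2}. Then BHP is equivalent to the following condition.
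\begin{itemize}
\item[(C)] There are $C,M>1$ and $r_0>0$ such that, for $\xi\in\bdw$ and $r\le r_0$, some $\eta\in H^1_{loc}(\Gw)$ with $0\le\eta\le1$ equals $1$ in $\Gw(\xi,r)$, vanishes outside $\Gw(\xi,Mr)$, and satisfies
$$\int_\Gw|\nabla\eta|^2\vf^2\,dx\le C\,r^{N-2}\vf(\xi_r)^2.$$
\end{itemize}
Moreover \textup{(C)} implies \eqref{G}. The constants in \eqref{G} and BHP depend only on $N$, $\bar a$, the uniformity constant of $\Gw$ and the constants in \textup{(C)}.
\end{theorem}

\begin{corollary}\label{cor}
Assume \textup{(C)}; by Theorems \ref{pos} and \ref{crit} it holds in cases \textup{(i)--(iii)}. Then the Martin compactification of $\Gw$ for $L^V$ is $\overline\Gw$, and every boundary point is minimal. The Martin kernel normalized at $x_0$ satisfies
\begin{equation}\label{K}
K(x,\xi)\sim\vf(x)\,\Gamma(\xi,|x-\xi|),\qquad x\in\Gw,\ \xi\in\bdw.
\end{equation}
For distinct $x,y,z\in\Gw$,
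\begin{equation}\label{3G}
\frac{G(x,y)G(y,z)}{G(x,z)}\lesssim\frac{\vf(y)}{\vf(x)}G(x,y)+\frac{\vf(y)}{\vf(z)}G(y,z).
\end{equation}
\end{corollary}

\note{Remark} We do not claim that (C) is necessary for \eqref{G} alone. Nor do we settle the end point for the particular set $F=\bdw$ in nonconvex Lipschitz domains with $N\ge3$.
\medskip

As in \cite{FMT,BGT} we pass to the operator $\dv(\vf^2\nabla\,\cdot)$, but we need no explicit information on $\vf$. The competitor in Lemma \ref{decay} is a version of the Whitney blending by which Eriksson-Bique \cite{EB} proved the resistance conjecture. The principle that an upper capacity bound should suffice for a Harnack inequality comes from the same source. The iteration over layers in Lemma \ref{harnack} is modelled on the box argument of Bass and Burdzy \cite{BB}; see also \cite{Ai}. The weighted maximum argument is the usual route to Carleson estimates; see \cite{Ha} for its history and for an axiomatic approach to BHP. The connection between BHP and inequalities like \eqref{3G} is studied in \cite{Han}.

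\section{Notations and preliminaries}

The domain $\Gw$ is \emph{uniform} with constant $A\ge1$ if any $y,z\in\Gw$ are joined by a curve of length at most $A|y-z|$ on which $\delta\ge t/A$, where $t$ is the arclength to the nearer end. To obtain \eqref{xr} with $\kappa=1/(10A)$, follow such a curve from a point very close to $x$ to a point at distance more than $2/5$ from $x$. Put
$$D(x,r)=B(x_r,\kappa r/2).$$
On this ball $\delta\ge\kappa r/2$ and $r/5\le|\cdot-x|\le3r/10$. The Lebesgue mean of $v$ over a ball $D$ is denoted by $v_D$. In Sections 2--4 constants depend only on $N,A,\bar a$ and the constants in the hypothesis being used.

Let $|y-z|\lesssim r$ and $\delta(y),\delta(z)\gtrsim\ep r$, where $\ep\lesssim1$. On the curve above $\delta\gtrsim t+\ep r$. Integrating along it, we find an exponent $k$ such that
\begin{equation}\label{chain}
|\nabla\log u|\lesssim\frac1{\min(\delta,r)}\ \text{ on the curve}\quad\Longrightarrow\quad u(z)\lesssim\ep^{-k}u(y).
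\end{equation}
If $\ep\sim1$, the curve is covered by an \emph{$r$-chain}. This means a bounded number of balls of radii $\sim r$, whose doubles lie in $\Gw$, and such that consecutive balls overlap in a fixed proportion.

\begin{lemma}\label{annulus}
Let $p\in\overline\Gw$ and $y,z\in\Gw$, with $|y-p|\sim|z-p|\sim r$. Then $y$ and $z$ are joined in $\Gw$ by a curve of length $\lesssim r$ on which $|\cdot-p|\sim r$. If $\delta(y),\delta(z)\gtrsim r$, then $\delta\gtrsim r$ on the curve.
\end{lemma}

\begin{proof}
Let $s=\min(|y-p|,|z-p|)$. If the uniform curve meets $B(p,s/10A)$, then $\delta\ge9s/10A$ at a common point, so $\delta(p)\ge8s/10A$. In that case replace the part between the first entrance and the last exit by an arc on $\partial B(p,s/10A)$.
\end{proof}

We use the following standard facts, valid in any domain; see \cite{P}. Condition \eqref{V2} holds if $Q(u)\ge\int pu^2$ on $C_c^\infty(\Gw)$ for some $p\ge0$ that is positive on an open set. In case \eqref{V2}, $G$ is the increasing limit of the Green functions of a smooth exhaustion $\Gw_n\Subset\Gw$. Write $\GG h=\int G(\cdot,y)h(y)\,dy$. For $h$ bounded with compact support,
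\begin{equation}\label{dual}
\ip{\GG h}{h}=\sup\frac{\ip hu^2}{Q(u)},
\end{equation}
where $u\ne0$ ranges over $H^1$ functions with compact support in $\Gw$. If $h\ge0$ and a positive supersolution dominates $\GG h$ on the support of $h$, then it does so everywhere. Likewise $G(p,\cdot)/\vf$ is bounded outside each neighborhood of $p$.

By Harnack's inequality and interior estimates, a positive solution of $\Delta u+Wu=0$ in $B(z,s)$, with $|W|\lesssim s^{-2}$, satisfies $|\nabla\log u(z)|\lesssim1/s$.

\begin{lemma}\label{source}
Let $D=B(z,\rho)$ with $2\rho\le\delta(z)$, and let $h\sim\one_D$. Then $\GG h\gtrsim\rho^2$ in $D$, and $|\nabla\log\GG h|\lesssim1/\min(\delta,\rho)$ in $\Gw$.
\end{lemma}

\begin{proof}
The function $u=\GG h$ satisfies $-\Delta u+4\bar a\rho^{-2}u\ge h$ in $B(z,3\rho/2)$. Comparison with the Dirichlet solution gives the first claim. Hence $\Delta u+(V+h/u)u=0$ with $h/u\lesssim\rho^{-2}$, which gives the second.
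\end{proof}

In particular
\begin{equation}\label{phi}
\vf(x_0)\gtrsim1,\qquad|\nabla\log\vf|\lesssim1/\delta.
\end{equation}
Define
$$m(x,r)=r^{N-2}\vf(x_r)^2,\qquad\EE(v;U)=\int_{U\cap\Gw}|\nabla v|^2\vf^2\,dx,\qquad\EE(v)=\EE(v;\Gw).$$
If $|x-y|\lesssim r$, then \eqref{chain} gives
\begin{equation}\label{doubling}
m(y,\rho)\sim m(x,r)\ \text{ for }\rho\sim r,\qquad m(y,\rho)\gtrsim(\rho/r)^{2k+N}m(x,r)\ \text{ for }\rho\le r.
\end{equation}
It follows that $\Gamma(y,\rho)\sim\Gamma(x,r)$ when $|x-y|\lesssim r\sim\rho$, and that $\Gamma(x,r)\gtrsim1/m(x,r)$.

Let $|x-y|\lesssim r\sim\rho$, and let $U$ be the union of $D(x,r)$, $D(y,\rho)$ and an $r$-chain joining their centers. Then $\vf\sim\vf(x_r)$ on $U$, and the ordinary Poincar\'e inequality yields
\begin{equation}\label{poincare}
m(x,r)\,|v_{D(x,r)}-v_{D(y,\rho)}|^2\lesssim\EE(v;U).
\end{equation}

Since $-L^V\vf=\one_{B_0}$, every compactly supported $v\in H^1(\Gw)$ satisfies
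\begin{equation}\label{gs}
Q(\vf v)=\EE(v)+\int_{B_0}\vf v^2\,dx.
\end{equation}
Call $v$ \emph{$\EE$-harmonic} if $\dv(\vf^2\nabla v)=0$. Equivalently, $\vf v$ is harmonic for the potential $V+\one_{B_0}/\vf$. This potential is $O(\delta^{-2})$ and equals $V$ outside $B_0$.

Finally, let $\vf_n$ be the Green potential of $\one_{B_0}$ in $\Gw_n\supset B_0$, extended by zero, and put $\chi_n=\vf_n/\vf$. Then $\chi_n$ has compact support and $0\le\chi_n\uparrow1$. As $Q(\vf_n)=\int_{B_0}\vf_n$, \eqref{gs} gives
\begin{equation}\label{null}
\EE(\chi_n)=\int_{B_0}\vf\,\chi_n(1-\chi_n)\,dx\to0.
\end{equation}

\section{Proof of Theorem \ref{crit}: the boundary Harnack principle}

Condition (C) is assumed in the next three lemmas.

\begin{lemma}\label{cutoff}
For $x\in\overline\Gw$ and $r\le1$ there is $\eta\in H^1_{loc}(\Gw)$, $0\le\eta\le1$, equal to $1$ in $\Gw(x,r)$ and to $0$ outside $\Gw(x,2r)$, with $\EE(\eta)\lesssim m(x,r)$. If $\delta(x)\ge4r$, we can take $|\nabla\eta|\le1/r$.
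\end{lemma}

\begin{proof}
If $\delta(x)\ge4r$, use the linear radial cutoff and \eqref{phi}. In general cover $\Gw(x,r)$ by boundedly many balls $B(z,\theta r)$ centered in it, with $\theta$ a small constant. If $\delta(z)\ge4\theta r$, take the linear cutoff of this ball. Otherwise the ball lies in some $B(\xi,5\theta r)$ with $\xi\in\bdw$, and we take the function given by (C). By \eqref{doubling}, the maximum of these functions has the required properties.
\end{proof}

\begin{lemma}\label{decay}
Let $x\in\overline\Gw$ and $R\le1$. Let $w\ge0$ be bounded and locally Lipschitz in $\Gw(x,R)$, with $\dv(\vf^2\nabla w)\ge0$. Suppose that $w=0$ wherever $\delta\ge\ep$, and that $e(t):=\EE(w;B(x,t))$ is finite for $t=R$. Then
$$e(R-s)\le C\exp(-cs/\ep)\,e(R),\qquad0<s<R.$$
\end{lemma}

\begin{proof}
Fix $t<R$, and put $B=B(x,t)$ and $d(z)=t-|z-x|$. Cover $\Gw\cap B$ by balls $B_i=B(z_i,r_i)$, with $z_i\in\Gw\cap B$ and $r_i=d(z_i)/2\Lambda$, such that the balls $\frac15B_i$ are disjoint. Call $i,j$ neighbors if $2B_i$ meets $2B_j$. For $\Lambda\ge10$, neighbors have radii within a factor $2$. We can therefore fix $\Lambda$ so large that the set $U$ in \eqref{poincare}, formed for $D(z_i,r_i)$ and $D(z_j,r_j)$, lies in $\Lambda B_i$. The balls $\Lambda B_i$ lie in $B$ and have bounded overlap.

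Let $\eta_i$ be the cutoff of $B_i$ from Lemma \ref{cutoff}, linear whenever $\delta(z_i)\ge4r_i$. In $\Gw\cap B$ set
$$\phi_i=\eta_i\Big/\sum_j\eta_j,\qquad w_i=w_{D(z_i,r_i)},\qquad\tilde w=\sum_iw_i\phi_i\ge0.$$
Then $\EE(\phi_i)\lesssim m(z_i,r_i)$. On $B_i$ we have $\nabla\tilde w=\sum_j(w_j-w_i)\nabla\phi_j$, summed over the neighbors of $i$. By \eqref{poincare},
$$\EE(\tilde w;B_i)\lesssim\EE(w;\Lambda B_i).$$
If $r_i\ge4\ep/\kappa$, then $w_j=0$ for all neighbors $j$, so $\tilde w=0$ on $B_i$. For the remaining $i$ we have $\Lambda B_i\subset\{d<C_1\ep\}$. Hence, for $t>C_1\ep$,
\begin{equation}\label{blend}
\tilde w=0\text{ in }\Gw(x,t-C_1\ep),\qquad\EE(\tilde w;B)\le C_2\big(e(t)-e(t-C_1\ep)\big).
\end{equation}

Let $\zeta=(w-\tilde w)_+$ in $\Gw\cap B$ and $\zeta=0$ elsewhere. Near a point of $\Gw\cap\partial B$, $w$ is Lipschitz and $|\nabla\phi_i|\lesssim1/r_i$. There $w-\tilde w=\sum(w-w_i)\phi_i$ is $O(d)$ and has bounded gradient. So $\zeta\in H^1_{loc}(\Gw)$. Also $\zeta$ is bounded and $\EE(\zeta)<\infty$.

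Test the inequality for $w$ with $\chi_n\zeta$ and let $n\to\infty$. By \eqref{null}, $\int\vf^2\nabla w\cdot\nabla\zeta\le0$. The Cauchy--Schwarz inequality then gives $\EE(w;\{\zeta>0\})\le\EE(\tilde w;B)$. In $\Gw(x,t-C_1\ep)$ we have $\zeta=w$, and $\nabla w=0$ a.e.\ on $\{w=0\}$. Thus \eqref{blend} implies
$$e(t-C_1\ep)\le\frac{C_2}{1+C_2}\,e(t).$$
Iteration proves the lemma.
\end{proof}

\begin{lemma}\label{harnack}
Let $M_1=20A$, $x\in\overline\Gw$ and $r\le1/2$. If $v\ge0$ is bounded and $\EE$-harmonic in $\Gw(x,M_1r)$, then $v\sim v(x_r)$ in $\Gw(x,r)$.
\end{lemma}

\begin{proof}
Adding a constant which is later sent to zero, and normalizing, we may assume that $\inf v>0$ and $v(x_r)=1$. We have $|\nabla\log v|\lesssim1/\min(\delta,r)$ in $\Gw(x,10Ar)$.

\note{The lower bound} The function $f=-\log v$ satisfies $\dv(\vf^2\nabla f)\ge0$. Let $\eta$ be the cutoff of $B(x,2r)$. Testing the equation with $(\eta\chi_n)^2/v$ gives $\int(\eta\chi_n)^2|\nabla f|^2\vf^2\le4\EE(\eta\chi_n)$. By \eqref{null},
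$$\EE(f;B(x,2r))\lesssim m(x,r).$$
For $j\ge j_0$, where $j_0$ is a large constant, put $\ep_j=2^{-j}r$, $R_j=(1+2^{-j/2})r$ and
$$T_j=\sup\{f(z):z\in\Gw(x,R_j),\ \delta(z)\ge\ep_j\}.$$
By \eqref{chain}, $T_{j_0}\le C$. Lemma \ref{decay} applies to $w=(f-T_j)_+$ in $\Gw(x,R_j)$. With $R_j'=(R_j+R_{j+1})/2$ it gives
$$\EE(w;B(x,R_j'))\lesssim\exp(-c2^{j/2})\,m(x,r).$$

Let $z\in\Gw(x,R_{j+1})$ with $\ep_{j+1}\le\delta(z)<\ep_j$. An $\ep_j$-chain joins $z$ to $z_{\ep_j/\kappa}$, where $w=0$. Since $j_0$ is large, the chain lies in $B(x,R_j')$. On each of its balls $b$ we have $|\nabla w|\lesssim1/\ep_j$. So $\omega=\operatorname{osc}_bw$ is bounded, and $|w-w_b|\ge\omega/4$ on a subset of $b$ of measure $\gtrsim(\omega\ep_j)^N$. By the Poincar\'e inequality and \eqref{doubling},
$$\omega^{N+2}\lesssim\ep_j^{2-N}\int_b|\nabla w|^2\lesssim\frac{\EE(w;b)}{m(z,\ep_j)}\lesssim2^{(2k+N)j}\exp(-c2^{j/2}).$$
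Adding over the chain we get $w(z)\lesssim2^{-j}$, hence $T_{j+1}\le T_j+C2^{-j}$. Therefore $f\le C$ in $\Gw(x,r)$, that is, $v\ge c_0v(x_r)$ there.

\note{The upper bound} Put $d(z)=2-|z-x|/r$ and $T=\sup_{\Gw(x,2r)}vd^k$, with $k$ the exponent in \eqref{chain} for $v$. Fix $\theta\in(0,1/2)$ with $(1-\theta)^{-k-1}\le1+c_0/2$, and choose $z$ with $v(z)d(z)^k\ge(1-\theta)T$. Let $\rho=\theta d(z)r/M_1$. In $\Gw(z,M_1\rho)$ we have $d\ge(1-\theta)d(z)$, and so
$$v\le S:=(1+c_0/2)v(z).$$
The lower bound, applied to $S-v$, gives
$$\tfrac12c_0v(z)=S-v(z)\ge c_0\big(S-v(z_\rho)\big)\ge c_0\big(v(z)-v(z_\rho)\big).$$
Hence $v(z)\le2v(z_\rho)\lesssim d(z)^{-k}$, by \eqref{chain}. Thus $T\lesssim1$.
\end{proof}

\note{Proof that \textup{(C)} implies BHP} Let $x\in\overline\Gw$ and let $r$ be less than a small constant. Let $u\ge0$ be $L^V$ harmonic in $\Gw(x,M_1r)$ with $u/\vf$ bounded. Then
\begin{equation}\label{bhp}
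u/\vf\sim u(x_r)/\vf(x_r)\quad\text{in }\Gw(x,r).
\end{equation}
Indeed, if $B(x,M_1r)$ misses $B_0$ this is Lemma \ref{harnack}. Otherwise $\delta(x)\ge\kappa/4$, and the interior Harnack inequality applies.\qed

\note{Proof that BHP implies \textup{(C)}} Let $\xi\in\bdw$, let $r$ be small, and put $D=D(\xi,10Mr)$. The closure of $D$ misses $B(\xi,Mr)$. Choose a constant $M'$ such that $U=\Gw(\xi,M'r)$ contains $2D$ and the doubled balls of an $r$-chain from $D$ to $\xi_r$. For small $r$, $U$ misses $B_0$.

Let $v_n$ minimize $\EE$ among functions in $H^1_0(U\cap\Gw_n)$ equal to $1$ on $D$. Then $0\le v_n\le1$. Comparison with a linear cutoff supported in $\frac32D$ gives $\EE(v_n)\lesssim m(\xi,r)$. The increasing limit $v$ obeys the same bounds and vanishes outside $U$. It is a supersolution in $U$ and is $\EE$-harmonic in $U\setminus\overline D$. The weak Harnack inequality along the chain gives $v(\xi_r)\gtrsim1$. By BHP for $\vf v$, we have $v\ge c$ in $\Gw(\xi,r)$. Take $\eta=\min(1,v/c)$.\qed

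\section{Proof of Theorem \ref{crit}: the kernel estimates}

Assume (C) and put $g(x,y)=G(x,y)/\vf(x)\vf(y)$. Applying \eqref{bhp} in boundedly many small balls along the curve of Lemma \ref{annulus}, we obtain
\begin{equation}\label{sphere}
g(p,y)\sim g(p,z)\quad\text{if }|y-p|\sim|z-p|.
\end{equation}
For $x\in\overline\Gw$ and $\rho\le1$ define
$$\mathcal R(x,\rho)=\sup_v\frac{(v_{D(x,\rho)})^2}{\EE(v)+\int_{B_0}\vf v^2},$$
the supremum being over bounded $v\in H^1_{loc}(\Gw)$, $v\neq0$, with $\EE(v)<\infty$. Replacing $v$ by $\chi_nv$ and using \eqref{null}, we see that compactly supported $v$ give the same supremum.

\begin{lemma}\label{resist}
$\mathcal R(x,\rho)\sim\Gamma(x,\rho)$.
\end{lemma}

\begin{proof}
Let $\rho_j=2^j\rho$ for $0\le j\le J$, where $\rho_J\in(1/2,1]$. Put $m_j=m(x,\rho_j)$. By \eqref{phi} and \eqref{doubling},
$$\Gamma(x,\rho)\sim\vf(x_0)^{-1}+\sum_jm_j^{-1}.$$

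By Lemma \ref{annulus}, $D(x,\rho_j)$ and $D(x,\rho_{j+1})$ are joined by a $\rho_j$-chain on which $|\cdot-x|\sim\rho_j$. One more chain joins $D(x,\rho_J)$ to $B_0$. These chains have bounded overlap. So \eqref{poincare} and the Cauchy--Schwarz inequality give
\begin{equation}\label{series}
|v_{D(x,\rho)}-v_{B_0}|^2\lesssim\EE(v)\sum_jm_j^{-1}.
\end{equation}
Also $v_{B_0}^2\lesssim\vf(x_0)^{-1}\int_{B_0}\vf v^2$. This proves $\mathcal R\lesssim\Gamma$.

The choice $v=1$ gives $\mathcal R\gtrsim\vf(x_0)^{-1}$. By \eqref{phi}, this also controls the boundedly many terms $m_j^{-1}$ with $\rho_j>\kappa/8$. Let $S$ be the sum of the other terms. Take $v=\sum\eta_j/m_j$ over the corresponding $j$, where $\eta_j$ is the cutoff of $B(x,\rho_j)$. Then $v=S$ on $D(x,\rho)$. The gradients $\nabla\eta_j$ live on disjoint annuli, so $\EE(v)\lesssim S$. Since $v=0$ outside $B(x,\kappa/4)$, it vanishes on at least half of $B_0$. The Poincar\'e inequality and \eqref{phi} give $\int_{B_0}\vf v^2\lesssim\EE(v)$. Hence $\mathcal R\gtrsim S$.
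\end{proof}

\step{Completion of the proof of Theorem \ref{crit}} Let $r=|x-y|$, $D=D(x,r/2)$ and $h=\one_D/(|D|\vf)$. For $z\in D$ we have $r/10\le|z-x_r|\le r$. Use \eqref{sphere} first with pole $x$ and then with pole $x_r$:
$$g(x,y)\sim g(x,x_r)\sim g(z,x_r).$$
Average over $z\in D$, and then apply Lemma \ref{source} and \eqref{chain} to a multiple of $h$. This gives
$$g(x,y)\sim\frac{\GG h(x_r)}{\vf(x_r)}\sim\Big(\frac{\GG h}\vf\Big)_D=\ip{\GG h}h.$$
By \eqref{dual} and \eqref{gs}, the right side equals $\mathcal R(x,r/2)$. Now \eqref{G} follows from Lemma \ref{resist}.\qed

\note{Remark} Suppose that $N\ge3$ and $Q(u)\ge c\int u^2\delta^{-2}$, as is the case in \cite{M}. For $r\ge\delta(x)$ we get $Q(\vf v)\gtrsim m(x,r)(v_{D(x,r)})^2$, so $\Gamma(x,r)\sim1/m(x,r)$ by Lemma \ref{resist}. This relation extends to $r<\delta(x)$, because $\vf(x_t)\sim\vf(x)$ for $t\le\delta(x)$. Thus \eqref{G} becomes \eqref{Marcus}.

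\step{Proof of Corollary \ref{cor}} Fix $x\in\Gw$ and $\xi\in\bdw$. Apply Lemma \ref{harnack} to $\sup g(x,\cdot)-g(x,\cdot)$ and $g(x,\cdot)-\inf g(x,\cdot)$ in shrinking balls about $\xi$. The oscillation decays geometrically, so $g(x,y)$ has a limit as $y\to\xi$. By \eqref{G}, $g(x_0,y)\sim1/\vf(x_0)$ near $\bdw$. Hence $K(x,\xi)=\lim_{y\to\xi}G(x,y)/G(x_0,y)$ exists and satisfies \eqref{K}.

Take $x=\xi$ and $v=\chi_n$ in \eqref{series}, and let $\rho\to0$. In view of \eqref{null}, this forces $\Gamma(\xi,0)=\infty$. So $K(\cdot,\xi)/\vf$ tends to infinity at $\xi$ and is bounded away from $\xi$. Distinct points therefore have distinct kernels, and the Martin compactification is $\overline\Gw$.

Write $K(\cdot,\xi)=\int K(\cdot,\zeta)\,d\mu(\zeta)$ with $\mu$ carried by the minimal points. For compact $Z\subset\bdw\setminus\{\xi\}$ let $u=\int_ZK(\cdot,\zeta)\,d\mu$. Then $u/\vf$ is bounded near $\xi$ by \eqref{K}, and elsewhere because $u\le K(\cdot,\xi)$. The potential $\vf$ has no positive harmonic minorant, so $u=0$. Thus $\mu$ is concentrated at $\xi$, and $\xi$ is minimal.

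Finally, one of $|x-y|$, $|z-y|$ is at least $|x-z|/2$. By \eqref{G}, $\min(g(x,y),g(y,z))\lesssim g(x,z)$. This is equivalent to \eqref{3G}.\qed

\section{Proof of Theorem \ref{pos}}

By Theorem \ref{crit} it suffices to verify (C). The dimension enters through the next lemma, which reduces (C) to an estimate that is linear in $\vf$.

\begin{lemma}\label{radial}
Let $u>0$ satisfy $|\nabla\log u|\lesssim1/\delta$ in a domain $\Gw\subset\R^N$. For $\xi\in\bdw$ and $r>0$ put
$$I=\int_{\Gw(\xi,4r)}u\,\delta^{(1-N)/2}\,dx.$$
There is a Lipschitz function $\eta$, $0\le\eta\le1$, equal to $1$ in $B(\xi,r)$ and to $0$ outside $B(\xi,2r)$, with $\int_\Gw u^2|\nabla\eta|^2\lesssim r^{-3}I^2$.
\end{lemma}

\begin{proof}
Let $J(t)=\int_{\Gw\cap\partial B(\xi,t)}u^2\,dS$. Decompose $\Gw$ into Whitney cubes $P$, with centers $z_P$ and diameters $\ell_P\le\dist(P,\bdw)\le4\ell_P$. A sphere meets $P$ in area $\lesssim\ell_P^{N-1}$. Therefore
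$$J(t)^{1/2}\lesssim\sum_{P\cap\partial B(\xi,t)\ne\emptyset}u(z_P)\,\ell_P^{(N-1)/2}.$$
Each cube occurs for $t$ in an interval of length at most $\ell_P$. The cubes which occur for some $t<2r$ lie in $B(\xi,4r)$. Summing over these,
$$\int_r^{2r}J(t)^{1/2}\,dt\lesssim\sum_Pu(z_P)\,\ell_P^{(N+1)/2}\lesssim I.$$
So $J\lesssim I^2/r^2$ on a set $T\subset(r,2r)$ with $|T|\ge r/2$. The function $\eta(x)=|T\cap(|x-\xi|,\infty)|/|T|$ satisfies $\int u^2|\nabla\eta|^2=|T|^{-2}\int_TJ\lesssim r^{-3}I^2$.
\end{proof}

\step{Case (i)} Let $\xi\in\bdw$ and let $r$ be small. Intersect $\Gw$ with a coordinate rectangle at $\xi$ which contains $B(\xi,2r)$ and has sides $\sim r$. We obtain a Jordan domain $\omega$ whose Lipschitz character, after dilation by $1/r$, depends only on $\Gw$.

Let $\Phi$ map $\omega$ conformally onto the unit disc $\mathbb D$, with $\Phi(\xi_r)=0$. After that dilation, $\Phi$ and $\Phi^{-1}$ are H\"older continuous up to the boundary with uniform constants, since $\omega$ is a quasidisc \cite[Chapter 5]{Pom}. So there are $\rho,\theta>0$, depending only on $\Gw$, such that
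$$\Phi(\Gw(\xi,\theta r))\subset B(\Phi(\xi),\rho),\qquad\mathbb D\cap B(\Phi(\xi),2\rho)\subset\Phi(\Gw(\xi,r)).$$

Put $u=\vf\circ\Phi^{-1}$. By \eqref{phi} and Koebe's theorem, $|\nabla\log u|\lesssim1/(1-|z|)$. As $V\ge0$, $u$ is superharmonic, so its means over circles about $0$ are at most $u(0)$. Hence
$$\int_{\mathbb D}u\,(1-|z|)^{-1/2}\lesssim u(0)=\vf(\xi_r).$$
Apply Lemma \ref{radial} in $\mathbb D$ to the ball $B(\Phi(\xi),\rho)$, compose the cutoff with $\Phi$, and extend it by zero. By conformal invariance, the resulting $\eta$ has $\EE(\eta)\lesssim\vf(\xi_r)^2\sim m(\xi,\theta r)$. This is (C) with $M=1/\theta$.\qed

\step{Case (iii)} Let $\xi\in\bdw$ and let $r$ be small. Put $e(R)=\int_{B(\xi,R)}\vf_n^2$, which is finite. For $2r\le R<R'\le3r$ let $\zeta$ be the linear cutoff between $B(\xi,R)$ and $B(\xi,R')$. Since $L^V\vf_n=0$ in $\Gw_n\setminus\overline{B_0}$ and $\vf_n=0$ on $\partial\Gw_n$,
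$$Q(\zeta\vf_n)=\int\vf_n^2|\nabla\zeta|^2\le(R'-R)^{-2}e(R').$$
Use \eqref{H} on the set $\{\delta<\ep r\}$. On its complement use $\vf_n\le\vf$ and \eqref{chain}. We obtain
$$e(R)\le C\ep^s\frac{r^2}{(R'-R)^2}\,e(R')+C\ep^{-2k}r^N\vf(\xi_r)^2.$$
Choose $\ep$ so that the coefficient of $e(R')$ is $1/2$. Then
$$e(R)\le\tfrac12e(R')+C\Big(\frac r{R'-R}\Big)^{4k/s}r^N\vf(\xi_r)^2.$$
Iterate along $R_i=(3-\lambda^i)r$, where $\lambda<1$ and $\lambda^{-4k/s}<2$, and let $n\to\infty$. The result is $\int_{\Gw(\xi,2r)}\vf^2\lesssim r^N\vf(\xi_r)^2$. Hence the linear cutoff satisfies (C).\qed

\note{Two instances of \eqref{H}} Let $\Gw$ be Lipschitz and $V=\gamma W$ with $\gamma_-<\gamma<\gamma_+$. For some $t<1$ the form with coupling $\gamma/t$ is nonnegative. Then $Q(u)\ge(1-t)\int|\nabla u|^2$, and Hardy's inequality gives \eqref{H} with $s=2$.

Next let $\Gw$ be convex and $V\le\frac14\delta^{-2}$. We use the logarithmic remainder of Brezis and Marcus \cite{BM}. The function $\Theta(t)=(t\log(er/t))^{1/2}$ increases on $(0,r)$, and $-\Theta''=\frac14t^{-2}(1+\log^{-2}(er/t))\Theta$. Since $\delta$ is concave, $-\Delta\Theta(\delta)\ge-\Theta''(\delta)$ in $\{\delta<r\}$. So, for $u$ supported in this set,
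$$Q(u)\ge\frac14\int\frac{u^2}{\delta^2\log^2(er/\delta)}\ge\frac1{8r}\int\frac{u^2}\delta.$$

\step{Case (ii)} If $\gamma\le c_H(\bdw)/2$, then \eqref{H} holds with $s=2$ and a constant depending only on $\Gw$. Also $\gamma$ is at most the first Dirichlet eigenvalue of $\Gw$, because $\delta_F\le1$. We may therefore assume that $\gamma\sim1$. By Lemma \ref{radial}, it suffices to prove that
\begin{equation}\label{L1}
\int_{\Gw(\xi,4r)}\frac\vf\delta\,dx\lesssim r^2\vf(\xi_r)
\end{equation}
for $\xi\in\bdw$ and small $r$.

\note{Assertion} Let $z\in\overline\Gw$, let $\rho\le\delta_F(z)/4$ be small, and suppose that $B(z,2\rho)$ misses $B_0$. Then $\vf\lesssim\vf(z_\rho)\,\delta/\rho$ in $\Gw(z,\rho)$.
\medskip

In $B(z,2\rho)$ we have $-\Delta\vf_n\le C\rho^{-2}\vf_n$, and $\vf_n=0$ outside $\Gw$. The standard barrier at an exterior ball gives
\begin{equation}\label{barrier}
\vf_n(x)\lesssim\frac{\delta(x)}s\sup_{B(x,s)}\vf_n\qquad\text{if }x\in\Gw,\ B(x,s)\subset B(z,2\rho).
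\end{equation}
Put $d(x)=2-|x-z|/\rho$ and let $x$ maximize $\vf_nd^k$ over $B(z,2\rho)$. The maximum is positive for large $n$. With $s=\rho d(x)/2$, the supremum in \eqref{barrier} is at most $2^k\vf_n(x)$. Hence $\delta(x)\gtrsim\rho d(x)$, and \eqref{chain} gives $\vf_n(x)d(x)^k\le\vf(x)d(x)^k\lesssim\vf(z_\rho)$. So $\vf_n\lesssim\vf(z_\rho)$ in $B(z,3\rho/2)$. Applying \eqref{barrier} with $s=\rho/2$ and letting $n\to\infty$ proves the assertion.

If $\delta_F(\xi)\ge16r$, the assertion with $z=\xi$ and $\rho=4r$ gives \eqref{L1}. Otherwise cover $\Gw(\xi,4r)$, with bounded overlap, by balls $B(z,\rho)$ centered in it, where $\rho=\delta_F(z)/20\le r$. For each of them
$$\int_{\Gw(z,\rho)}\frac\vf\delta\lesssim\rho^2\vf(z_\rho)\lesssim\int_{D(z,\rho)}\frac{\vf\,\delta}{\delta_F^2}.$$
Summing and using $\gamma\sim1$, we get
$$\int_{\Gw(\xi,4r)}\frac\vf\delta\lesssim\int_{\Gw(\xi,5r)}V\vf\,\delta.$$
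The Green function $G_0$ of the Laplacian in a bounded $C^2$ domain of $\R^3$ satisfies $G_0(x,y)\sim|x-y|^{-1}\min(1,\delta(x)\delta(y)|x-y|^{-2})$; see \cite{Z}. Thus $\delta(y)\lesssim r^2G_0(\xi_r,y)$ in $\Gw(\xi,5r)$. Since $\vf>0$ and $-\Delta\vf\ge V\vf\ge0$, the Riesz decomposition gives $\int G_0(\xi_r,\cdot)V\vf\le\vf(\xi_r)$. This proves \eqref{L1}.\qed

\section{Proof of Theorem \ref{neg}}

By Theorem \ref{crit}, BHP fails whenever \eqref{G} does. The examples contain long thin tubes, parallel to the boundary, on which the operator is almost critical. Such a tube links its points more strongly than the rest of the domain does. In this section we drop the normalization of the diameter and write $x=(t,y)\in\R\times\R^{N-1}$.

\subsection{Examples (a) and (b)}
Each of \eqref{Marcus} and \eqref{G} implies Ancona's inequality
\begin{equation}\label{ancona}
G(x,x')\lesssim r^{N-2}G(x,z)\,G(z,x')
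\end{equation}
whenever $|x-x'|\sim|x-z|\sim|x'-z|\sim\delta(z)\sim r$. In the case of \eqref{G}, this is because the three values of $\Gamma$ are comparable and are $\gtrsim r^{2-N}\vf(z)^{-2}$. Inequality \eqref{ancona} is invariant under dilations. We shall contradict it.

Let $\Sigma\subset\R^{N-1}$ be the half space $\{y_{N-1}>0\}$ if $N\ge4$, and the quadrant $(0,\infty)^2$ if $N=3$. Put $\Pi=\R\times\Sigma$ and fix a unit vector $\nu\in\Sigma$. Let $\Gw\subset\Pi$ be a bounded convex domain which coincides with $\Pi$ in $B(0,1)$. We take it smooth if $N\ge4$, and a cube if $N=3$.

The Hardy constant for a boundary point of a half space in $\R^d$ is $d^2/4$. For the vertex of a quadrant it is $4$. Hence
\begin{equation}\label{hardy}
\int|\nabla u|^2\ge\frac94\int\frac{u^2}{|y|^2},\qquad\int|\nabla u|^2\ge\int\frac{u^2}{|y-p|^2}\quad(p\in\partial\Sigma)
\end{equation}
for $u\in C_c^\infty(\Sigma)$, and therefore for $u\in C_c^\infty(\Pi)$.

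\step{Step 1: the cross section} For a finite set $E\subset\partial\Sigma$ put $F_n=[-n,n]\times E$. Let $c(E)$ and $c(F_n)$ be the Hardy constants of $\delta_E^{-2}$ in $\Sigma$ and of $\delta_{F_n}^{-2}$ in $\Pi$.

We claim that if one of these constants $c$ is less than $1$, then it is attained by a positive function in the completion of $C_c^\infty$ for the Dirichlet norm. This is the gap argument familiar from \cite{MMP}. Call the potential $W$. Choose a finite smooth partition $\sum\zeta_j^2=1$, with compactly supported gradients, such that each $\operatorname{supp}\zeta_j$ is of one of three kinds: a bounded set on which $W$ is bounded; a set on which $W\le|y-p|^{-2}$ for one $p\in E$; a set on which $W\le2|y|^{-2}$. Applying \eqref{hardy} to the functions $\zeta_ju$ gives, for some ball $B$,
\begin{equation}\label{gap}
\int Wu^2\le\int|\nabla u|^2+C\int_Bu^2.
\end{equation}
Let $u_i\rightharpoonup u$ be a normalized minimizing sequence. The form $q(v)=\int|\nabla v|^2-cWv^2$ is nonnegative, and $q(u_i)=q(u)+q(u_i-u)+o(1)$. So $q(u_i-u)\to0$. By \eqref{gap} and Rellich's theorem, $q(u_i-u)\ge(1-c)\|\nabla(u_i-u)\|_2^2-o(1)$. Thus $u_i\to u$ strongly and $|u|$ is a minimizer. It is positive by the strong maximum principle.

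The constant $1/4$ is sharp near a flat piece of boundary, so some $u\in C_c^\infty(\Sigma)$ has $\int|\nabla u|^2<\frac13\int u^2\dist(y,\partial\Sigma)^{-2}$. Taking for $E$ a sufficiently fine net in a large bounded part of $\partial\Sigma$, we get
$$0<\gamma:=c(E)<1/2.$$
Fix this $E$, and let $\psi>0$ be a minimizer. Then $-\Delta\psi=\gamma\delta_E^{-2}\psi$ in $\Sigma$. We have $\delta_{F_n}(t,y)\ge\delta_E(y)$, with equality exactly when $|t|\le n$. Since $c(F_n)$ is either attained or at least $1$, it follows that
\begin{equation}\label{strict}
c(F_n)>\gamma.
\end{equation}

Next we show that $\psi\in L^2(\Sigma)$, by Agmon's method \cite{Ag}. Choose $R\ge1$ with $E\subset\{|y|<R/4\}$, so that $\delta_E^{-2}\le2|y|^{-2}$ for $|y|\ge R$. For large $T$ put $\omega=\min((|y|-R)_+,T)$. Testing the equation with $\omega^2\psi$ and using \eqref{hardy},
\begin{align*}
\int_{R<|y|<R+T}\psi^2&=\int\Big(|\nabla(\omega\psi)|^2-\gamma\frac{\omega^2\psi^2}{\delta_E^2}\Big)\\
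&\ge\frac54\int\frac{\omega^2\psi^2}{|y|^2}\ge\frac{11}{10}\int_{20R<|y|<R+T}\psi^2.
\end{align*}
Letting $T\to\infty$ gives $\psi\in L^2(\Sigma)$. By Harnack's inequality,
\begin{equation}\label{tail}
n^{N-1}\psi(n\nu)^2\to0\quad\text{as }n\to\infty.
\end{equation}

\step{Step 2: one tube} Let $Q_n$ and $\GG_n$ be the form and the Green operator of $\Delta+\gamma\delta_{F_n}^{-2}$ in $\Pi$. The latter exists by \eqref{strict}. Constants below are independent of $n$. Regarded as a function on $\Pi$, $\psi$ is a positive supersolution, and
\begin{equation}\label{Qn}
Q_n(\psi v)=\int_\Pi\psi^2\big(|\nabla v|^2+\gamma(\delta_E^{-2}-\delta_{F_n}^{-2})v^2\big).
\end{equation}
Put $\rho=\dist(\nu,\partial\Sigma)/4$. For integers $|i|<n$ let $f_i$ be the indicator of $B((i,\nu),\rho)$. Let $f_*$ be the indicator of $B((0,n\nu),\rho)$.

For $|t|\le n$ and $|y-\nu|<\rho$ we have
$$v(t,y)^2\lesssim n\int_\R|\partial_tv(s,y)|^2\,ds+\int_{n+1}^{n+2}v(s,y)^2\,ds.$$
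For these $y$, $\psi\sim1$; and $\delta_E^{-2}-\delta_{F_n}^{-2}\gtrsim1$ at the points in the last integral. Integrating and using \eqref{Qn}, we get $\ip{f_i}u^2\lesssim nQ_n(u)$. By \eqref{dual}, $\ip{\GG_nf_i}{f_i}\lesssim n$. By Lemma \ref{source}, whose proof is local, $\GG_nf_i\lesssim n$ on the support of $f_i$. Hence $\GG_nf_i\lesssim n\psi$ in $\Pi$. In particular
\begin{equation}\label{upper}
\ip{\GG_nf_i}{f_j}\lesssim n,\qquad\ip{\GG_nf_i}{f_*}\lesssim n\,\psi(n\nu).
\end{equation}

The function $u=\psi(y)\cos(\pi t/2n)\one_{\{|t|<n\}}$ belongs to $H^1_0(\Pi)$. It satisfies $Q_n(u)=\pi^2\|\psi\|_2^2/4n$ and $\sum_i\ip{f_i}u\gtrsim n$. By \eqref{dual} and density,
$$\sum_{i,j}\ip{\GG_nf_i}{f_j}\gtrsim n^3.$$
By \eqref{upper}, the pairs with $|i-j|<\theta n$ contribute at most $C(\theta n^3+n^2)$. Fix $\theta$ small. For every $n\ge n_0$ we can then select $i,j$ with
\begin{equation}\label{lower}
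|i-j|\ge\theta n,\qquad\ip{\GG_nf_i}{f_j}\gtrsim n.
\end{equation}

\step{Step 3: assembling the tubes} For $n\ge n_0$ let $\xi_n=(2^{-n},0)$ and $r_n=2^{-n-3}$. Let $\tau_n\in(0,1/4)$ be small numbers to be chosen, and put
$$\ep_n=\frac{\tau_n^2r_n}{n+R},\qquad\tilde F_n=\xi_n+\ep_nF_n\subset B(\xi_n,\tau_n^2r_n),\qquad F=\{0\}\cup\bigcup_{n\ge n_0}\tilde F_n.$$
Then $F\subset\bdw$ is closed. Let $V=\gamma\delta_F^{-2}$, with form $Q$, and let $\tilde Q_n$ be the form of $\gamma\delta_{\tilde F_n}^{-2}$. The balls $B(\xi_n,r_n)$ are disjoint, and $\delta_F=\delta_{\tilde F_n}$ in the $n$-th one.

Let $\theta_n$ equal $0$ for $|x-\xi_n|\le\tau_nr_n$ and $\pi/2$ for $|x-\xi_n|\ge r_n$, and let it be affine in $\log|x-\xi_n|$ in between. With $\sigma_n=\pi^2/(4\log^2\tau_n)$,
$$|\nabla\theta_n|^2\le\sigma_n\min\big(|y|^{-2},\,2\delta_{\tilde F_n}^{-2}\big).$$
Put $\zeta_n=\cos\theta_n$ and $\zeta_0=(1-\sum_{n\ge n_0}\zeta_n^2)^{1/2}$. Where $\zeta_0\ne0$, we have $\delta_{\tilde F_n}\ge\frac34|x-\xi_n|\ge\frac34|y|$ for all $n$, and so $\delta_F^{-2}\le2|y|^{-2}$. For $u\in C_c^\infty(\Gw)$,
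$$Q(u)=Q(\zeta_0u)+\sum_{n\ge n_0}\Big(\tilde Q_n(\zeta_nu)-\int|\nabla\theta_n|^2(\zeta_0^2+\zeta_n^2)u^2\Big).$$
Using \eqref{strict}, take $\tau_n$ so small that $\sigma_n\le1/4$ and $\sigma_n':=2\sigma_n/(c(F_n)-\gamma)\le1/2$. Since $\frac94-2\gamma-\frac14\ge1$, \eqref{hardy} gives
\begin{equation}\label{glue}
Q(u)\ge\int\frac{\zeta_0^2u^2}{|y|^2}+\sum_{n\ge n_0}(1-\sigma_n')\,\tilde Q_n(\zeta_nu).
\end{equation}
Thus \eqref{V2} holds.

Fix $n$. Let $\GG^{(n)}$ be the Green operator of $(\Gw,V)$ in the rescaled variable $(x-\xi_n)/\ep_n$. Let $h$ be a linear combination of $f_i,f_j,f_*$, with $i,j$ as in \eqref{lower}. In the new variable, $\zeta_n=1$ and the potential is $\gamma\delta_{F_n}^{-2}$ on $U=\Pi\cap B(0,(n+R)/\tau_n)$. This set contains the support of $h$. By \eqref{dual} and \eqref{glue},
$$\sup_{u\in C_c^\infty(U)}\frac{\ip hu^2}{Q_n(u)}\le\ip{\GG^{(n)}h}h\le\frac{\ip{\GG_nh}h}{1-\sigma_n'}.$$
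Both bounds are independent of $\tau_l$, $l\ne n$, and tend to $\ip{\GG_nh}h$ as $\tau_n\to0$. By polarization, we can fix $\tau_n$ so that the pairings of $f_i,f_j,f_*$ under $\GG^{(n)}$ and under $\GG_n$ agree up to a factor $2$.

Suppose now that \eqref{ancona} holds in $\Gw$. Use it in the rescaled variable with $z=(0,n\nu)$ and $r\sim n$, and integrate against $f_i(x)f_j(x')$. By \eqref{lower}, Harnack's inequality near $z$, and \eqref{upper},
$$n\lesssim\ip{\GG^{(n)}f_i}{f_j}\lesssim n^{N-2}\ip{\GG^{(n)}f_i}{f_*}\ip{\GG^{(n)}f_j}{f_*}\lesssim n^N\psi(n\nu)^2.$$
This contradicts \eqref{tail}. Finally, $\gamma\le c_H(F)$ by \eqref{glue}, and strict inequality is excluded by Theorem \ref{pos}(iii).\qed

\subsection{Examples (c) and (d)}
Let $N\in\{2,3\}$. Now take $\Sigma=\{y_{N-1}>0\}$, with inner unit normal $\nu$, and $\Pi=\R\times\Sigma$. Put
$$\psi(y)=y_{N-1}(1+|y|^2)^{-(N+1)/4},\qquad W=-\Delta\psi/\psi.$$
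Then $|W|\lesssim(1+|y|^2)^{-1}$, and $W=8(1+|y|^2)^{-2}$ if $N=3$. For large $s$,
\begin{equation}\label{log}
s^{N-2}\psi(s\nu)^2\sim1/s,\qquad\int_{\Sigma\cap\{|y|<s\}}\psi^2\,dy\sim\log s.
\end{equation}
Let $V=W-q$, where $q$ is a small positive multiple of the indicator of a ball $D\Subset\Pi$. Thus $V\ge0$ if $N=3$. We have $Q(\psi v)=\int\psi^2(|\nabla v|^2+qv^2)$, so $L^V$ has a Green function $G$ in $\Pi$.

Since $-L^V\psi=q\psi$, the function $\psi-\GG(q\psi)$ is nonnegative and $L^V$ harmonic. Let $v_s$ be the linear cutoff between $B(0,s)$ and $B(0,2s)$. By \eqref{log}, $\int\psi^2|\nabla v_s|^2\to0$. Taking $u=\psi v_s$ in \eqref{dual} gives $\ip{\GG(q\psi)}{q\psi}\ge\int q\psi^2$. Therefore $\psi=\GG(q\psi)$.

Let $T$ be a M\"obius map of $\Pi$ onto a ball, with conformal factor $j\sim(1+|x|)^{-2}$. The Kelvin transform sends $u$ to $(j^{(2-N)/2}u)\circ T^{-1}$ and $V$ to $(j^{-2}V)\circ T^{-1}$. It preserves \eqref{V1}, \eqref{V2}, the sign of $V$ and the ratio $G(x,x')/\psi(x)\psi(x')$. It preserves $\delta^{N-2}\psi^2$ up to constants. The transform of $\psi$ is the potential of a compactly supported function, so it is comparable to $\vf$.

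Suppose that \eqref{G} holds in the ball. Let $Y\subset\Sigma$ be compact, with $I:=\int_Y\psi^2>0$, and let $S=(s,2s)\times Y$. For large $s$, the point $z=T(s,s\nu)$ has $\delta(z)\sim1/s$, and $T(S)\subset B(z,C/s)$. By \eqref{G}, the bound $\Gamma\gtrsim1/m$ and \eqref{log},
$$G(x,x')\ge c\,s\,\psi(x)\psi(x')\qquad(x,x'\in S),$$
with $c>0$ independent of $Y$ and $s$. So $h=\psi\one_S/(sI)$ satisfies $\ip{\GG h}h\ge cs$.

On the other hand, for compactly supported $v$ put $\bar v(t)=I^{-1}\int_Y\psi^2v(t,y)\,dy$. By the Cauchy--Schwarz inequality, $I\int|\bar v'|^2dt\le Q(\psi v)$. The Poincar\'e inequality, in a smooth domain compactly contained in $\Pi$ and containing $D$ and $[0,1]\times Y$, gives $\int_0^1\bar v^2dt\le C_YQ(\psi v)$. Hence
$$\ip h{\psi v}^2\le\sup_{s<t<2s}\bar v(t)^2\le(2C_Y+4s/I)\,Q(\psi v).$$
By \eqref{dual}, $cs\le2C_Y+4s/I$. Letting $s\to\infty$, we get $I\le4/c$ for every $Y$. This contradicts \eqref{log}.\qed

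\end{document}
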